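\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The first two Neumann eigenvalues of simple polygons]{The regular $N$-gon maximizes means of the first two positive Neumann eigenvalues among simple polygons of fixed area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P$ be a simple polygon with at most $N$ sides, let $R_N$ be the regular $N$-gon of the same area, and let $\mu_1\le\mu_2$ be the first two positive Neumann eigenvalues. Luo and Xie proved $\mu_1(P)\le\mu_1(R_N)$. For every $N\ge3$ we strengthen this to $4/\mu_1(P)+3/\mu_2(P)\ge7/\mu_1(R_N)$, and for convex $P$ to $\mu_1(P)^4\mu_2(P)^3\le\mu_1(R_N)^7$. For $N\ge100$ we prove the polygonal form of Szeg\H{o}'s inequality, $1/\mu_1(P)+1/\mu_2(P)\ge2/\mu_1(R_N)$, in which the weight of $\mu_2$ is the largest possible. In each inequality only the regular polygon gives equality.
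\end{abstract}
\maketitle

\section{Introduction}
For a bounded connected Lipschitz domain $\Omega\subset\mathbb R^2$, write
\[
 0=\mu_0<\mu_1\le\mu_2\le\cdots
\]
for the Neumann eigenvalues of $-\Delta$, repeated according to multiplicity. We consider the two scale-invariant quantities
\[
 \Phi(\Omega)=|\Omega|\mu_1(\Omega),\qquad
 \Psi(\Omega)=\frac{2|\Omega|}{\mu_1(\Omega)^{-1}+\mu_2(\Omega)^{-1}} .
\]
Clearly $\Phi\le\Psi$. The two agree on the disk and on the regular $N$-gon $R_N$, where $\mu_1$ is double. Luo and Xie \cite[Theorem~1.1]{LX} proved that every simple polygon $P$ with at most $N$ sides, $N\ge3$, satisfies
\begin{equation}\label{LX}
 \Phi(P)\le\Phi(R_N),\quad\text{with equality only if $P$ is similar to $R_N$.}
\end{equation}
We show that $\mu_1$ can be replaced here by a mean of $\mu_1$ and $\mu_2$.

\begin{theorem}\label{all-N}
Let $N\ge3$ and let $P$ be a simple polygon with at most $N$ sides and $|P|=|R_N|$. Then
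\begin{equation}\label{weighted}
 \frac4{\mu_1(P)}+\frac3{\mu_2(P)}\ge\frac7{\mu_1(R_N)} .
\end{equation}
If $P$ is convex, then moreover
\begin{equation}\label{product}
 \mu_1(P)^4\mu_2(P)^3\le\mu_1(R_N)^7 .
\end{equation}
Equality in either inequality forces $P$ to be congruent to $R_N$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\ge100$ and let $P$ be a simple polygon with at most $N$ sides and $|P|=|R_N|$. Then
\begin{equation}\label{harmonic}
 \frac1{\mu_1(P)}+\frac1{\mu_2(P)}\ge\frac2{\mu_1(R_N)},
\end{equation}
with equality only if $P$ is congruent to $R_N$.
\end{theorem}

\begin{corollary}\label{consequences}
The product $\mu_1^4\mu_2^3$ is maximized among convex planar domains of given area only by the disk. Among Voronoi cells of planar lattices of given covolume, it is maximized only by the cell of the triangular lattice.
\end{corollary}

To compare these statements, let $\tau_N$ be the largest $\tau\in[0,1]$ such that
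\[
 \frac{1-\tau}{\mu_1(P)}+\frac{\tau}{\mu_2(P)}\ge\frac1{\mu_1(R_N)}
\]
for all $P$ as in Theorem~\ref{all-N}. The inequality becomes stronger as $\tau$ grows, and \eqref{LX} is the case $\tau=0$. The two theorems and Proposition~\ref{half} give
\[
 \tfrac37\le\tau_N\le\tfrac12\quad(N\ge3),\qquad \tau_N=\tfrac12\quad(N\ge100).
\]
We expect $\tau_N=1/2$ for all $N$, but we do not prove this for $4\le N\le99$. In that range only convex polygons with exactly $N$ sides remain undecided.

Szeg\H{o} \cite{Szego} and Weinberger \cite{Weinberger} showed that the disk maximizes $\Phi$, and they observed that for simply connected domains the conformal proof gives the same bound for $\Psi$. The corresponding inequality for arbitrary domains in every dimension, conjectured by Ashbaugh and Benguria, was proved by He, Li, and Tang \cite{HLT}.

For triangles, Laugesen and Siudeja \cite{LS} proved that both $\Phi$ and $\Psi$ are largest in the equilateral case, so that $\tau_3=1/2$. Endo and Osting \cite{EO} established \eqref{LX} for convex quadrilaterals. Wang \cite{WangStability} gave an independent proof of \eqref{LX} for all $N$ and bounded the deficit below by $N^{-5}/8000$ times the squared asymmetry. These global results for $N\ge4$ concern $\mu_1$ alone. Inequality \eqref{weighted} may also be read as a deficit estimate,
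\[
 \frac1{\mu_1(P)}-\frac1{\mu_1(R_N)}\ge\frac37\left(\frac1{\mu_1(P)}-\frac1{\mu_2(P)}\right),
\]
which is linear in the splitting of the eigenvalue and uniform in $N$.

Section~\ref{sec:affine} shows that a first eigenfunction of a convex domain has more than $7/8$ of its energy in one direction. Stretching the domain then deduces \eqref{product} from \eqref{LX}. Sections~\ref{sec:trace} and~\ref{sec:uniform} prove \eqref{harmonic} for convex polygons. We use the trial field of \cite[Section~4]{LX} and the bounds given there for the traces of its Gram matrices. The new points are a localization that assumes only a bound on $\Psi$ and an estimate of the trace-free parts. Section~\ref{sec:reflex} treats reflex vertices. The estimates taken from \cite{LX} are stated where they are used. Some results of that paper are computer-assisted; the arguments added here are not.

\section{Directional energy and the affine comparison}\label{sec:affine}

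We first bound the energy of an eigenfunction in one direction. We then maximize $\mu_1^4\mu_2^3$ over the linear images of a convex domain.

\subsection{The first eigenfunction of a convex domain}
The trial function below combines two known devices. Klartag \cite{Klartag} used the derivatives of a first eigenfunction $u$, together with convexity, to show that $\int\nabla u\ne0$. Products of an eigenfunction with a coordinate go back to Payne, P\'olya, and Weinberger \cite{PPW}.

\begin{lemma}\label{direction}
Let $\Omega\subset\mathbb R^2$ be a bounded convex domain and $u$ a real eigenfunction for $\mu=\mu_1(\Omega)$. Choose orthonormal coordinates $(y_1,y_2)$ with $\int_\Omega\partial_2u=0$. Then
\[
 \int_\Omega(\partial_2u)^2<\frac18\int_\Omega|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\int u^2=1$, so that $\int|\nabla u|^2=\mu$, and put
\[
 \mathfrak q(v,\psi)=\int_\Omega(\nabla v\cdot\nabla\psi-\mu v\psi),\qquad
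 a=\int_\Omega(\partial_2u)^2,\qquad d=-\int_\Omega u\,\partial_{22}u .
\]
Since $\Omega$ is convex, $u\in H^2(\Omega)$ and $\int|D^2u|^2\le\int(\Delta u)^2$; see \cite[Sections~3.1 and~3.2]{Grisvard}. This says that $\int(\partial_{12}u)^2\le\int\partial_{11}u\,\partial_{22}u$. Hence $\int|\nabla\partial_2u|^2\le\int\partial_{22}u\,\Delta u=\mu d$, and
\[
 \mathfrak q(\partial_2u,\partial_2u)\le\mu(d-a).
\]
For $\psi\in H^1(\Omega)$, the equation $\mathfrak q(u,y_2\psi)=0$ gives
\[
 \mathfrak q(y_2u,\psi)=\int_\Omega(u\,\partial_2\psi-\psi\,\partial_2u).
\]
Taking $\psi=1$, $\psi=\partial_2u$ and $\psi=y_2u$, we obtain
\[
 \int_\Omega y_2u=0,\qquad \mathfrak q(y_2u,\partial_2u)=-(d+a),\qquad \mathfrak q(y_2u,y_2u)=1 .
\]
Thus $v=\partial_2u+\frac\mu2y_2u$ has mean zero, and
\[
 0\le\mathfrak q(v,v)\le\mu(d-a)-\mu(d+a)+\frac{\mu^2}4=2\mu\left(\frac\mu8-a\right).
\]
If $a=\mu/8$, then $\mathfrak q(v,v)=0$, so $v$ lies in the first eigenspace. This gives $0=(\Delta+\mu)v=\mu\,\partial_2u$, which contradicts $a>0$.
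\end{proof}

\subsection{Stretching to a double eigenvalue}

\begin{proposition}\label{stretch}
For every bounded convex domain $\Omega\subset\mathbb R^2$ there is $A\in SL_2(\mathbb R)$ such that
\[
 \mu_1(A\Omega)=\mu_2(A\Omega),\qquad \mu_1(\Omega)^4\mu_2(\Omega)^3\le\mu_1(A\Omega)^7 .
\]
The inequality is strict if $\mu_1(\Omega)<\mu_2(\Omega)$.
\end{proposition}

\begin{proof}
The eigenvalues of $A\Omega$ are those of the form $\int_\Omega\nabla v\cdot G\nabla v$ on $L^2(\Omega)$, where $G=(A^{\mathsf T}A)^{-1}$. By min--max they are continuous in $A$. Let $e$ be a unit eigenvector for the smaller eigenvalue $\|A\|^{-2}$ of $G$. Testing with the polynomials of degree at most two in $e\cdot y$ gives $\mu_2(A\Omega)\le C_\Omega\|A\|^{-2}$. Therefore $\mu_1(A\Omega)^4\mu_2(A\Omega)^3$ attains its maximum on $SL_2(\mathbb R)$. It suffices to show that $\mu_1=\mu_2$ on every maximizing domain $\Omega'$.

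Suppose that $\mu_1(\Omega')$ is simple, with normalized eigenfunction $u$. In the coordinates of Lemma~\ref{direction}, put
\begin{equation}\label{family}
 \Omega_t=\operatorname{diag}(e^{-t/2},e^{t/2})\,\Omega'\qquad(t\ge0).
\end{equation}
The corresponding form is $\int_{\Omega'}[e^t(\partial_1v)^2+e^{-t}(\partial_2v)^2]$. Hence
\[
 \frac{d}{dt}\mu_1(\Omega_t)\Big|_{t=0}=\int_{\Omega'}\big[(\partial_1u)^2-(\partial_2u)^2\big]>\frac34\mu_1(\Omega'),
 \qquad \mu_2(\Omega_t)\ge e^{-t}\mu_2(\Omega').
\]
For small $t>0$ the product $\mu_1^4\mu_2^3$ is therefore larger on $\Omega_t$ than on $\Omega'$, a contradiction.
\end{proof}

\begin{proposition}\label{half}
For every $N\ge3$ we have $\tau_N\le1/2$.
\end{proposition}

\begin{proof}
The first eigenspace of $R_N$ has dimension two; see \cite{LS} and \cite[Lemma~2.1]{LX}. Choose coordinates as in Lemma~\ref{direction} for one of its elements, and use \eqref{family} with $\Omega'=R_N$. The first variations of the double eigenvalue are the eigenvalues of the form $\int[(\partial_1u)^2-(\partial_2u)^2]$ on the eigenspace. This form has trace zero by rotational symmetry, and it is nonzero by Lemma~\ref{direction}. So $\mu_{1,2}(\Omega_t)=\mu_1(R_N)(1\mp ct)+o(t)$ with $c>0$, and
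\[
 \frac{1-\tau}{\mu_1(\Omega_t)}+\frac\tau{\mu_2(\Omega_t)}=\frac{1+(1-2\tau)ct}{\mu_1(R_N)}+o(t).
\]
For $\tau>1/2$ and small $t>0$ this is less than $1/\mu_1(R_N)$.
\end{proof}

\section{Trace bounds and conformal trials}\label{sec:trace}

We record two ways to bound $\Psi$ by a complex trial function. The first allows an anisotropic energy matrix. In the second, conformal invariance makes that matrix scalar.

Let $P$ be a simple polygon and let $\av{\cdot}$ be the average over $P$. For $W=W_1+iW_2\in H^1(P;\mathbb C)$ put
\[
 K_{ij}=\av{\nabla W_i\cdot\nabla W_j},\qquad M_{ij}=\av{W_iW_j}-\av{W_i}\av{W_j}.
\]
If $K$ is invertible, the min--max principle gives Hersch's trace inequality \cite{Hersch}
\begin{equation}\label{hersch}
 \mu_1(P)^{-1}+\mu_2(P)^{-1}\ge\tr(K^{-1}M).
\end{equation}
We write $\nabla W\cdot\nabla W=(\partial_1W)^2+(\partial_2W)^2$, without conjugation.

For Weinberger's trial field the leading trace-free parts of $K$ and $M$ have opposite signs. This is the mechanism of \cite{HLT}. The next lemma is a version of it that tolerates an error $\eta$.

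\begin{lemma}\label{criterion}
For $\lambda>0$ set
\begin{equation}\label{three}
 \mathcal E=\tr K,\qquad \mathcal D=\tr(\lambda M-K),\qquad
 \eta=\av{\nabla W\cdot\nabla W+W^2}-\av W^2 .
\end{equation}
If $\mathcal E\mathcal D>\lambda^2|\eta|^2/(4+4\lambda)$, then $\Psi(P)<\lambda|P|$.
\end{lemma}

\begin{proof}
For a real symmetric matrix $A$ let $\widehat A=A_{11}-A_{22}+2iA_{12}$. Then $\eta=\widehat K+\widehat M$, so $Q=\lambda M-K$ has $\widehat Q=\lambda\eta-(1+\lambda)\widehat K$. Consequently
\begin{align*}
 2\tr(Q\adj K)&=\tr K\tr Q-\Re\big(\widehat K\,\overline{\widehat Q}\big)\\
 &\ge\mathcal E\mathcal D+(1+\lambda)|\widehat K|^2-\lambda|\widehat K||\eta|
 \ge\mathcal E\mathcal D-\frac{\lambda^2|\eta|^2}{4(1+\lambda)}>0 .
\end{align*}
A null vector of $K$ would also be a null vector of $M$, and the left side would vanish. So $K$ is invertible and $\lambda\tr(K^{-1}M)-2=\tr(K^{-1}Q)>0$. Now use \eqref{hersch}.
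\end{proof}

For a conformal map $f$ of the unit disk $\mathbb D$ onto $P$, let $\nu$ be the probability measure $|P|^{-1}|f'|^2\,dA$ on $\mathbb D$.

\begin{lemma}\label{conformal}
If $V\in H^1(\mathbb D;\mathbb C)$ is bounded and contains only positive angular frequencies, then
\[
 \Psi(P)\int_{\mathbb D}\Big|V-\int_{\mathbb D} V\,d\nu\Big|^2d\nu\le\int_{\mathbb D}|\nabla V|^2\,dA .
\]
\end{lemma}

\begin{proof}
Take $W=V\circ f^{-1}$. By conformal invariance and angular integration, $\int_P\nabla W\cdot\nabla W=\int_{\mathbb D}\nabla V\cdot\nabla V=0$. Thus $K$ is a multiple of the identity, and \eqref{hersch} gives the claim.
\end{proof}

Let $\phi\in C^1([0,1])$ satisfy $\phi(0)=0<\phi(1)$. Szeg\H{o}'s centering argument \cite[Lemma~2.3]{LX} provides a map $f$ with $\int\phi(r)e^{i\theta}\,d\nu=0$. We call it \emph{balanced} for $\phi$. For such a map,
\begin{equation}\label{szego}
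 \Psi(P)\le\mathcal R_\phi(f):=\frac{\int_{\mathbb D}|\nabla(\phi(r)e^{i\theta})|^2\,dA}{\int_{\mathbb D}\phi(r)^2\,d\nu}.
\end{equation}

\section{The harmonic mean on convex polygons with many sides}\label{sec:uniform}

We show that a convex competitor for $\Psi$ is close to $R_N$ sector by sector, and then verify the hypothesis of Lemma~\ref{criterion}. Throughout this section $R_N$ has circumradius one and
\[
 N\ge100,\qquad h=1/N,\qquad \alpha=\pi h,\qquad \lambda=\mu_1(R_N).
\]
We write $x=(j'_{1,1})^2\in(3.389,3.391)$ for the first positive eigenvalue of $\mathbb D$.

Let $P$ be convex with centroid $0$ and $|P|=|R_N|$. The segments from $0$ to the vertices cut $P$ into triangular sectors. If the bisector of a sector has direction $e^{i\gamma}$, write its outer vertices as $e^{i\gamma}p_\pm$, where
\[
 p_\pm=\exp\Big(\frac{s\pm\rho}2\pm i\vartheta\Big),\qquad \xi=(\vartheta,s,\rho).
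\]
The regular sector corresponds to $\xi_0=(\alpha,0,0)$, and we put $\delta=|\xi-\xi_0|$. A subscript $j\ge1$ refers to the $j$th sector.

\subsection{Localization under a bound on the harmonic mean}

\begin{proposition}\label{localization}
If $P$ has at most $N$ sides and $\Psi(P)\ge\Phi(R_N)$, then it has exactly $N$ sides and every sector satisfies
\begin{equation}\label{box}
 0.53\le\frac\vartheta\alpha\le1.36,\quad 0.53\le\frac{\tan\vartheta}{\tan\alpha}\le1.37,\quad
 |s|\le42h^2,\quad|\rho|\le45h^{5/2}.
\end{equation}
\end{proposition}

Luo and Xie obtain \eqref{box} from the stronger hypothesis $\Phi(P)\ge\Phi(R_N)$. Their spectral step tests real functions one at a time, which is not permitted for $\Psi$. We replace it by a test with positive frequencies only.

\begin{proof}
Let $\varphi(r)=J_1(\sqrt x\,r)/J_1(\sqrt x)$, let $f$ be balanced for $\varphi$, and write
\[
 \frac{f'(z)}{f'(0)}=\sum_{j\ge0}b_jz^j,\qquad \beta=\frac{\pi|f'(0)|^2}{|P|},\qquad
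 \Sigma=\sum_{j\ge1}\frac{|b_j|^2}{j+1}=\beta^{-1}-1 .
\]
Let $\beta_N$ be the value of $\beta$ for $R_N$ at its center, and put $T=\Phi(R_N)$. We use the following bounds for the regular polygon \cite[(4.1), (4.2)]{LX}:
\begin{equation}\label{regular}
 \beta_N^{-1}-1\le4.84h^3,\qquad
 \frac{\pi(x-1)}T-\Big(1-\frac1x\Big)\le\frac{1-\beta_N}x+29.3h^5\le1.44h^3 .
\end{equation}

\emph{Step 1. Radial moments.}
Put $d_j=2j\int_0^1r^{2j-1}\varphi^2\,dr$ and $a_j=2\int_0^1r^{2j+2}\varphi\,dr$. Then $d_1=1-1/x$, and $\varphi e^{i\theta}$ has energy $\pi(x-1)$. We have
\begin{equation}\label{bessel}
 -J_1''=\tfrac14(3J_1-J_3),\qquad 0\le J_3\le J_1\quad\text{on }[0,2].
\end{equation}
Hence $0\le-\varphi''\le\frac34x$ and $0\le1-\varphi\le\frac38x(1-r)^2$. For $j\ge1$, integration gives
\[
 1-d_{j+1}\le\frac{3x}{2(2j+3)(2j+4)},\qquad
 1-\frac{3x}{4(2j+4)(2j+5)}\le\frac{2j+3}2\,a_j\le1 .
\]
Since $3x/2<2j+5$, we get $a_j^2\ge4/[(2j+3)(2j+4)]$. Therefore
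\begin{equation}\label{moments}
 1-d_{j+1}\le\min\Big\{\frac{3x}8a_j^2,\ \frac x{20},\ \frac{3x}{8j^2}\Big\}.
\end{equation}

\emph{Step 2. The conformal ratio.}
Angular integration gives
\begin{gather*}
 \int\varphi^2\,d\nu=d_1+\frac{1-\beta}x-\beta\sum_{j\ge1}(1-d_{j+1})\frac{|b_j|^2}{j+1},\\
 \Big|\int\varphi e^{i\theta}\,\bar z^{\,j+1}d\nu\Big|
 =\beta\Big|\sum_{k\ge0}a_{j+k}b_{j+k}\overline{b_k}\Big|\ge\beta\,(a_j|b_j|-\Sigma)_+ .
\end{gather*}
The last inequality follows from Cauchy--Schwarz and $a_{j+k}^2\le1/[(k+1)(j+k+1)]$.

Apply Lemma~\ref{conformal} to $V=\varphi e^{i\theta}+Z$, where $Z=\sum_{m=2}^Nc_mz^m$. The energy of $V$ is $\pi(x-1)+2\pi\sum m|c_m|^2$. Since $f$ is balanced, the variance of $V$ is at least $\int\varphi^2d\nu+2\Re\int\varphi e^{i\theta}\bar Z\,d\nu$. Use $\Psi(P)\ge T$, optimize each $c_m$, and insert \eqref{regular}. The result is
\begin{equation}\label{budget}
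 \begin{aligned}
 \frac{1-\beta}x-\beta\sum_{j\ge1}(1-d_{j+1})\frac{|b_j|^2}{j+1}
 &+\frac{\beta^2T}{2\pi}\sum_{j=1}^{N-1}\frac{(a_j|b_j|-\Sigma)_+^2}{j+1}\\
 &\le\frac{1-\beta_N}x+29.3h^5 .
 \end{aligned}
\end{equation}
First drop the second sum. By \eqref{moments} and $1/x-x/20>1/8$, we get $1-\beta\le11.52h^3$ and $\Sigma\le12h^3$. Together with \eqref{regular}, this gives $\beta T/(2\pi)\ge0.499x$.

Now return to \eqref{budget}. For $j<N$ use the first bound in \eqref{moments} and
\[
 \tfrac38t^2-0.499(t-\Sigma)_+^2\le1.51\Sigma^2\qquad(t\ge0).
\]
For $j\ge N$ use the third bound. We find
\[
 \beta_N-\beta\le29.3xh^5+1.51x^2\Sigma^2\log N+\tfrac38x^2h^2\Sigma .
\]
Since $h\log N\le0.0461$,
\[
 \Sigma\le Ah^3\quad\Longrightarrow\quad\beta_N-\beta\le(99.4+0.81A^2+4.32A)h^5 .
\]
With $A=12$ the right side is below $268h^5$. Hence
\[
 \Sigma=\beta_N^{-1}-1+\frac{\beta_N-\beta}{\beta\beta_N}\le4.9h^3 .
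\]
With $A=4.9$ it is below $141h^5$, and so $\log(\beta_N/\beta)\le142h^5$.

\emph{Step 3. The sectors.}
The remaining argument is geometric. It consists of Steps~3 and~4 of the proof of \cite[Proposition~4.1]{LX} and the first paragraph of the proof of \cite[Proposition~4.2]{LX}. For a convex polygon with at most $N$ sides and a map balanced for $\varphi$, these deduce our assertion from three inputs:
\[
 \log(\beta_N/\beta)\le148h^5,\qquad\Sigma\le5.26h^3,\qquad \sup_{y\in P}|y|<0.855\,|P|^{1/2}.
\]
The first two were just proved. For the third, scale to $|P|=1$. Their Step~3 uses only the first input, and its bounds place every vertex within $0.59$ of $f(0)$. By \cite[Proposition~3.5]{LX},
\[
 |f(0)|\le\Sigma\Big(\sqrt{3/2}\,|f'(0)|+\sup_{y\in P}|y|\Big)\le\Sigma\,(0.7+1.18).
\]
Thus $\sup_P|y|<0.6$.
\end{proof}

\subsection{The trial field and its trace}

Let $S=\operatorname{conv}\{0,e^{\pm i\alpha}\}$ be a sector of $R_N$ and $I$ its outer side. Let $U$ be the first eigenfunction of $R_N$ with
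\[
 U(e^{2i\alpha}y)=e^{2i\alpha}U(y),\qquad U(\bar y)=\overline{U(y)},\qquad\int_{R_N}|U|^2=2|R_N| .
\]
Its sign is chosen so that it is close to the Bessel field $B$ below. As in \cite[Section~4.2]{LX}, put
\[
 g(t)=\sqrt{\frac{2x}{x-1}}\,\frac{J_1(\sqrt\lambda\,t)}{J_1(\sqrt x)},\qquad
 B(y)=g(|y|)\frac y{|y|},\qquad E=E_1+iE_2=U-B .
\]
Then $-\Delta B=\lambda B$, and $g'$ vanishes at $t_0=\sqrt{x/\lambda}$. Let $\|\cdot\|_S$ and $\|\cdot\|_I$ be the $L^2$ norms on $S$ and $I$ divided by $|R_N|^{1/2}$. By \cite[Lemma~4.4 and the proof of Lemma~4.7]{LX},
\begin{equation}\label{corrector}
 \begin{gathered}
 \|\nabla E\|_S<4.65h^2,\qquad\|E\|_S<7.2h^3,\\
 \|E_1\|_I<63.2h^{7/2},\qquad\|E_2\|_I<4.09h^{5/2},\\
 3.388<\lambda<3.413,\qquad1-4h^2\le t_0\le1 .
 \end{gathered}
\end{equation}

Assume from now on that $P$ has $N$ sides and satisfies \eqref{box}. For a sector with parameters $\xi$, let $L$ be the real linear map with $Le^{\pm i\alpha}=p_\pm$. Put
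\[
 \kappa=\frac{\sin2\vartheta}{\sin2\alpha},\qquad w=\det L=e^s\kappa,\qquad E_L=L\circ E\circ L^{-1}.
\]
The trial field is
\[
 W(e^{i\gamma}y)=e^{i\gamma}\big(B(y)+E_L(y)\big)\qquad(y\in LS).
\]
On the two rays of $S$ the field $E$ is radial, with the same profile on both. Hence $W\in H^1(P;\mathbb C)$. Define $\mathcal E,\mathcal D,\eta$ by \eqref{three}.

\begin{lemma}\label{coercive}
We have $\mathcal D\ge\frac12h^2\sum_j\delta_j^2$.
\end{lemma}

\begin{proof}
Put $k=\vartheta/\alpha$, $r=\tan\vartheta/\tan\alpha$ and $s_*=\log(k/\kappa)$. Luo and Xie \cite[Section~4.2]{LX} define a sector residual $\mathcal B$ with $-\mathcal D\le\sum_j\mathcal B(\xi_j)$. For $h\le1/48$ and parameters in \eqref{box}, their Lemmas~4.5--4.8 give
\begin{gather*}
 \mathcal B(\vartheta,s_*,0)\le-15h^4(k-1)^2,\qquad
 |\partial_s\mathcal B(\vartheta,s_*,0)|\le157.5\,kh^4|r^2-1|,\\
 \partial_s^2\mathcal B(\vartheta,s,0)\le-0.95rh,\qquad
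 \mathcal B(\vartheta,s,\rho)\le\mathcal B(\vartheta,s,0)-0.01rh\rho^2 .
\end{gather*}
Here $|r-1|\le1.002|k-1|$. Also $0\le ds_*/d\vartheta\le2\vartheta$, so $|s_*|\le13h^2$ and $|s_*|\le0.1|\vartheta-\alpha|$. Taylor's formula in $s$ and $2\cdot510^2h^3<1$ yield
\begin{align*}
 \mathcal B(\xi)&\le-15h^4(k-1)^2+510h^4|k-1||s-s_*|-\tfrac14h(s-s_*)^2-0.0053h\rho^2\\
 &\le-14h^4(k-1)^2-\tfrac18h(s-s_*)^2-0.0053h\rho^2\\
 &\le-h^2\big[1.4(\vartheta-\alpha)^2+12(s-s_*)^2+0.53\rho^2\big]\le-\tfrac12h^2\delta^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The trace-free part}

\begin{lemma}\label{anisotropy}
We have $|\eta|\le19h^2\sum_j\delta_j$ and $\mathcal E\ge6.6$.
\end{lemma}

\begin{proof}
\emph{Step 1. Decomposition into sectors.}
Parametrize $I$ by $X=\cos\alpha+iu\sin\alpha$, $|u|\le1$. On the image side put $Y=LX$ and $R=|Y|$. With $\zeta=\rho/2+i\vartheta$ we have $Y=e^{s/2}(\cosh\zeta+u\sinh\zeta)$. Hence $\bar Y\,\partial_uY=\chi+i\omega$, where
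\[
 \omega=\tfrac12e^s\sin2\vartheta,\qquad
 \chi=e^s\Big[\tfrac12\sinh\rho+u\big(\sin^2\vartheta+\sinh^2\tfrac\rho2\big)\Big].
\]
Along this side, with polar angle $\theta$, outer normal $n$ and arc length $\ell$,
\[
 e^{2i\theta}\,d\theta=\frac{\omega\,du}{\bar Y^2},\qquad
 \partial_nB\,d\ell=F\,du,\qquad F=\frac{g'(R)\,\omega-i\chi\,g(R)/R}{\bar Y}.
\]
At $y=te^{i\theta}$ we have $\nabla B\cdot\nabla B+B^2=e^{2i\theta}\Gamma'(t)/t$, where
\[
 \Gamma(R)=\int_1^R\big[t\,g'(t)^2+(t-t^{-1})g(t)^2\big]dt .
\]
The radial integral from $0$ to $1$ contributes nothing over $P$, because $\int_0^{2\pi}e^{2i\theta}d\theta=0$. Apply Green's formula on $P$ to $\nabla B\cdot\nabla(W-B)$. We obtain
\[
 \eta+\av W^2=\sum_je^{2i\gamma_j}\,\Xi(\xi_j),\qquad\Xi=\Xi_0+\Xi_1+\Xi_2+\Xi_3,
\]
where, with products taken in $\mathbb C$,
\begin{align*}
 |R_N|\,\Xi_0&=\omega\int_{-1}^1\frac{\Gamma(R)}{\bar Y^2}\,du,&
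 |R_N|\,\Xi_1&=2\int_{-1}^1F\;LE(X)\,du,\\
 |R_N|\,\Xi_2&=\int_{LS}(\nabla E_L\cdot\nabla E_L+E_L^2),&
 |R_N|\,\Xi_3&=2(1+\lambda)w\int_SB(LX)\,LE(X)\,dX .
\end{align*}
Since $\sum_je^{2i\gamma_j}\sin2\vartheta_j=\int_0^{2\pi}e^{2i\theta}d\theta=0$, it follows that
\begin{equation}\label{eta}
 |\eta|\le|\av W|^2+\sum_j\big|\Xi(\xi_j)-\kappa_j\Xi(\xi_0)\big| .
\end{equation}

\emph{Step 2. Elementary bounds.}
We work on the convex set
\[
 0.53\alpha\le\vartheta\le1.36\alpha,\qquad|s|\le42h^2,\qquad|\rho|\le4.5h^2,
\]
which contains $\xi_0$ and every $\xi_j$. A dot denotes the derivative in $\xi$ along a unit vector. We use $h\le0.01$ throughout; in particular $3.139<|R_N|<\pi$.

We have $|\dot p_\pm|\le|p_\pm|\le1+24h^2$. Hence
\begin{equation}\label{move}
 |LX|\le1.003,\qquad|\dot LX|\le1.003,\qquad|LX-X|\le1.003\,\delta\qquad(X\in S).
\end{equation}
The columns of $L$ are $(p_++p_-)/(2\cos\alpha)$ and $(p_+-p_-)/(2\sin\alpha)$. Their lengths are at most $1.003$ and $1.364$. Their inner product $e^s\sinh\rho/\sin2\alpha$ has modulus at most $0.008$. In the operator norm this gives
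\begin{equation}\label{linear}
 \begin{gathered}
 \|L\|\le1.37,\qquad0.52\le w\le1.37,\\
 \|\dot L\|\le0.33/h,\qquad|\dot w|\le0.33/h,\qquad|\kappa-1|\le0.33\,\delta/h .
 \end{gathered}
\end{equation}
By \eqref{bessel}, on $[0,1.01]$ we have $0\le g\le1.69$ and $0\le-g''\le4.33$. On the disk of radius $1.01$ the field $B$ has Lipschitz constant $g'(0)<2.7$. Since $R\ge\min|p_\pm|\cos\vartheta$ and $g'(t_0)=0$,
\begin{equation}\label{radius}
 1-33h^2\le R\le1+24h^2,\qquad|g'(R)|\le143h^2 .
\end{equation}
Finally, the formulas of Step~1 give
\[
 \omega\le4.3h,\qquad|\dot\omega|\le1.005,\qquad|\chi|\le21h^2,\qquad|\dot\chi|\le0.51 .
\]

\emph{Step 3. The terms $\Xi_0$, $\Xi_1$ and $\Xi_2$.}
On the range \eqref{radius} we have $|\Gamma'(R)|\le2.1h^2+5.73|R-1|$. Thus $|\Gamma'|\le192h^2$ and $|\Gamma|\le3200h^4$. With $2/(|R_N|R^2)\le0.642$,
\begin{align*}
 |\Xi_0|&\le0.642\cdot4.3\cdot3200\,h^5\le0.9h^3,\\
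 |\dot\Xi_0|&\le0.642\big[1.005\cdot3200h^4+4.3h\cdot1.003\,(192h^2+6430h^4)\big]\le5.6h^2 .
\end{align*}

By \eqref{corrector}, $\|E\|_I\le4.14h^{5/2}$. Cauchy--Schwarz and $d\ell=\sin\alpha\,du$ on $I$ give $|R_N|^{-1}\int_{-1}^1|E|\,du\le1.9h^2$. On the range \eqref{radius}, the function $g(R)/R$ is at most $1.7$ and its derivative has modulus at most $1.72$. So $|F|\le43h^2$, and the derivative of the numerator of $F$ has modulus at most
\[
 4.33\cdot1.003\cdot4.3h+1.005\cdot143h^2+1.72\cdot1.003\cdot21h^2+1.7\cdot0.51<1.08 .
\]
Hence $|\dot F|\le1.1$, and
\begin{align*}
 |\Xi_1|&\le3.8\cdot1.37\cdot43\,h^4\le2.3h^3,\\
 |\dot\Xi_1|&\le3.8h^2\,(1.37\cdot1.1+0.33\cdot43h)\le6.3h^2 .
\end{align*}

The Jacobian matrix of $E_L$ is $w^{-1}L\,(DE)\adj L$, and $\|\adj L\|=\|L\|$. After pulling back to $S$, the gradient part of $\Xi_2$ is $w^{-1}$ times a form of degree four in $L$. The other part is $w$ times a form of degree two. By \eqref{corrector}, \eqref{linear} and the product rule,
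\begin{align*}
 |\Xi_2|&\le\frac{1.37^4}{0.52}(4.65h^2)^2+1.37^3(7.2h^3)^2\le147h^4\le1.5h^3,\\
 |\dot\Xi_2|&\le147h^4\cdot\frac{0.33}h\Big(\frac4{1.37}+\frac1{0.52}\Big)\le2.4h^2 .
\end{align*}
Integrating along the segment from $\xi_0$ to $\xi$, we conclude that
\begin{equation}\label{first-three}
 \sum_{m=0}^2|\Xi_m(\xi)-\kappa\Xi_m(\xi_0)|\le(14.3+0.33\cdot4.7)h^2\delta\le15.9h^2\delta .
\end{equation}

\emph{Step 4. The term $\Xi_3$.}
Since $\kappa=e^{-s}w$, the difference $\Xi_3(\xi)-\kappa\Xi_3(\xi_0)$ equals
\[
 \frac{2(1+\lambda)w}{|R_N|}\int_S\Big[\big(B(LX)-e^{-s}B(X)\big)LE+e^{-s}B(X)\,(LE-E)\Big]dX .
\]
The first summand is at most $1.37\cdot1.003\,(2.7+1.69)\delta|E|\le6.05\,\delta|E|$ in modulus. For the second, the columns of $L-\mathrm{Id}$ have lengths at most $1.003\,\delta/\cos\alpha$ and $1.003\,\delta/\sin\alpha$. Under reflection in the bisector, $\Re B$ is even and $E_2$ is odd. Thus $\int_SBE_2=i\int_SE_2\,\Im B$, where $|\Im B|\le1.69\sin\alpha$. The integral of the second summand is therefore at most $2.45\,\delta\int_S|E|$ in modulus. As $|R_N|^{-1}\int_S|E|\le h^{1/2}\|E\|_S\le0.72h^3$,
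\begin{equation}\label{fourth}
 |\Xi_3(\xi)-\kappa\Xi_3(\xi_0)|\le8.83\cdot1.37\cdot8.5\cdot0.72\,h^3\delta\le0.8h^2\delta .
\end{equation}

\emph{Step 5. The mean.}
By reflection, $\int_SU$ is a real multiple of $\int_SX\,dX$. Since the centroid of $P$ is $0$, this gives $\sum_je^{i\gamma_j}w_jL_j\int_SU=0$. Therefore
\[
 \av W=\frac1{|R_N|}\sum_je^{i\gamma_j}w_j\int_S\big[B(L_jX)-L_jB(X)\big]dX .
\]
The function $g(t)/t=\int_0^1g'(\sigma t)\,d\sigma$ has Lipschitz constant at most $2.17$. Hence
\[
 |B(LX)-LB(X)|\le2.18\,\big||LX|-|X|\big|\le2.18\min\{1.003\,\delta,\ 33h^2\},
\]
by \eqref{move}, \eqref{radius} and $1-5h^2\le|X|\le1$ on $I$. Since $\sum_jw_j=N$, we get both $|\av W|\le72h^2$ and $|\av W|\le3h\sum_j\delta_j$. Thus $|\av W|^2\le2.2h^2\sum_j\delta_j$. Insert this, \eqref{first-three} and \eqref{fourth} in \eqref{eta}. The bound on $\eta$ follows from $15.9+0.8+2.2<19$.

\emph{Step 6. The energy.}
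The energy of $B$ on the disk of radius $t_0$ is $2\pi x$. By \eqref{radius}, $P$ contains the disk of radius $1-33h^2$. Since $|P|<\pi$ and $|\nabla B|^2\le2\cdot2.7^2$,
\[
 \av{|\nabla B|^2}\ge2x-66h^2\cdot2\cdot2.7^2>6.68 .
\]
The computation for $\Xi_2$ gives $\av{|\nabla(W-B)|^2}\le147h^3<0.013^2$. Hence $\mathcal E\ge(\sqrt{6.68}-0.013)^2>6.6$.
\end{proof}

\begin{proposition}\label{convex}
For $N\ge100$, every convex polygon $P$ with at most $N$ sides satisfies $\Psi(P)\le\Phi(R_N)$. Equality holds only if $P$ is similar to $R_N$.
\end{proposition}

\begin{proof}
Normalize $P$ as above and suppose $\Psi(P)\ge\Phi(R_N)=\lambda|P|$. By Proposition~\ref{localization}, Lemmas~\ref{coercive} and~\ref{anisotropy} apply. Cauchy--Schwarz gives
\[
 |\eta|^2\le361h^3\sum_j\delta_j^2\le722h\,\mathcal D\le7.3\,\mathcal D .
\]
If some $\delta_j$ is nonzero, then $\mathcal D>0$ and
\[
 \frac{\lambda^2|\eta|^2}{4(1+\lambda)}\le0.66\cdot7.3\,\mathcal D<6.6\,\mathcal D\le\mathcal E\mathcal D .
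\]
Lemma~\ref{criterion} then gives $\Psi(P)<\lambda|P|$, a contradiction. So every sector is regular, and $P$ is congruent to $R_N$.
\end{proof}

\section{Reflex vertices and the proofs of the theorems}\label{sec:reflex}

For nonconvex polygons, the geometric estimates of \cite[Section~5]{LX} yield the sharp bound on $\Psi$ for every $N$. For $N\ge5$ they rest on Wang's circle estimate for Schwarz--Christoffel maps \cite{WangPS}. Let $p(P)$ be the number of interior angles of $P$ below $\pi$.

\begin{proposition}\label{reflex}
If $N\ge5$ and $P$ is a simple polygon with $p(P)<N$, then $\Psi(P)<\Phi(R_N)$.
\end{proposition}

\begin{proof}
The same statement for $\Phi(P)$ is \cite[Proposition~5.4]{LX}. There $\Phi(P)$ enters only through the inequality $\Phi(P)\le\mathcal R_\phi(f)$. What is proved is that
\begin{equation}\label{quotient}
 \mathcal R_\phi(f)<\Phi(R_N)
\end{equation}
for a suitable profile $\phi$ and a balanced map $f$.

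Indeed, for $5\le N\le8$ the profile is the polynomial in the proof of \cite[Numerical Lemma~A.3]{LX}. The last display of that proof rearranges to $\mathcal R_\phi(f)<T_N$, where $T_N$ is a constant shown there to be less than $\Phi(R_N)$. For $N\ge9$ the profile is $\varphi$, and in the notation of Proposition~\ref{localization},
\[
 (x-1)\Big(\frac{\pi x}{\mathcal R_\varphi(f)}-1\Big)
 =\frac x{1+\Sigma}\sum_{j\ge1}(d_{j+1}-d_1)\frac{|b_j|^2}{j+1}.
\]
Part~(2) of the proof of \cite[Theorem~5.3]{LX} bounds the right side below by an explicit number depending only on $N$. The proof of \cite[Proposition~5.4]{LX} shows that this number exceeds $(x-1)(\pi x/\Phi(R_N)-1)$.

Now \eqref{quotient} and \eqref{szego} give the claim.
\end{proof}

\begin{proposition}\label{dart}
Every nonconvex simple quadrilateral $P$ satisfies
\[
 \Psi(P)<\sqrt{2700/29}<\pi^2=\Phi(R_4).
\]
\end{proposition}

\begin{proof}
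Put the centroid at $0$ and take principal axes, with variances $\sigma_1\ge\sigma_2$. Let $z_i=y_i/\sqrt{\sigma_i}$, and set
\[
 H_i=\av{z_i\,zz^{\mathsf T}},\qquad m_i=\tr(H_i^2),\qquad q_i=z^{\mathsf T}H_iz .
\]
The moment computation in the proof of \cite[Proposition~5.1]{LX} shows that
\begin{equation}\label{invariant}
 \frac{\sigma_1\sigma_2}{|P|^2}\Big(1+\frac{m_1+m_2}8\Big)>\frac{29}{2700}.
\end{equation}
We have $\av{z_iq_i}=m_i$, $\av{\nabla q_i}=0$ and $\av{|\nabla q_i|^2}\le4m_i/\sigma_2$. Let $\mathcal G$ be the inverse of the Neumann Laplacian on functions of mean zero. For $\psi=\sigma_iz_i+\sigma_2q_i/4$, Dirichlet's principle gives
\[
 \av{z_i\,\mathcal Gz_i}\ge2\av{z_i\psi}-\av{|\nabla\psi|^2}\ge\sigma_i+\tfrac14\sigma_2m_i .
\]
The functions $z_1,z_2$ are orthonormal for $\av{\cdot}$ and have mean zero. By Ky Fan's inequality and the arithmetic--geometric mean inequality,
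\[
 \frac1{\mu_1}+\frac1{\mu_2}\ge\sigma_1+\sigma_2\Big(1+\frac{m_1+m_2}4\Big)
 \ge2\Big[\sigma_1\sigma_2\Big(1+\frac{m_1+m_2}4\Big)\Big]^{1/2}.
\]
With \eqref{invariant} this gives $\Psi(P)^{-2}>29/2700$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all-N}]
Let $P$ be convex and take $A$ from Proposition~\ref{stretch}. The polygon $AP$ has the same area and the same number of sides as $P$. By \eqref{LX},
\[
 \mu_1(P)^4\mu_2(P)^3\le\mu_1(AP)^7\le\mu_1(R_N)^7 .
\]
Equality forces $\mu_1(P)=\mu_2(P)=\mu_1(R_N)$, and then $P$ is congruent to $R_N$ by \eqref{LX}. The weighted arithmetic--geometric mean inequality gives \eqref{weighted}, with the same equality case.

If $P$ is not convex, then $N\ge4$ and $p(P)<N$. Propositions~\ref{reflex} and~\ref{dart} give
\[
 \frac4{\mu_1(P)}+\frac3{\mu_2(P)}\ge\frac72\Big(\frac1{\mu_1(P)}+\frac1{\mu_2(P)}\Big)>\frac7{\mu_1(R_N)} .\qedhere
\]
\end{proof}

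\begin{proof}[Proof of Theorem~\ref{sharp}]
Use Proposition~\ref{convex} if $P$ is convex and Proposition~\ref{reflex} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
For a convex domain, repeat the proof of \eqref{product} with the Szeg\H{o}--Weinberger inequality and its equality case in place of \eqref{LX}. A Voronoi cell of a planar lattice is a convex polygon with at most six sides, and its area is the covolume. It is a regular hexagon exactly when the lattice is triangular. Apply \eqref{product} with $N=6$.
\end{proof}

\end{document}
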